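\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\G}{\mathscr G}
\newcommand{\K}{\mathscr K}
\newcommand{\Spc}{\mathscr S}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{On the descent axioms for higher toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\infty$-topos, descent, cube theorem, van Kampen colimit, embedding theorem}

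\begin{document}

\begin{abstract}
A presentable $\infty$-category is an $\infty$-topos when its colimits are both
effective and stable under pullback. For pushouts, these two conditions are
Mather's first and second cube theorems. We show that the second condition is
redundant: effectivity of colimits implies their stability, and in the presence
of a strict initial object the first cube theorem implies the second. We also
determine how far the first cube theorem, by itself, goes towards characterizing
the $\infty$-toposes and the small $\infty$-categories which embed in them.
\end{abstract}

\maketitle

\section{Introduction}

According to a theorem of Rezk and Lurie
\cite{Rezk}, \cite[Theorems~6.1.0.6 and~6.1.3.9]{HTT}, the $\infty$-toposes are
the presentable $\infty$-categories $\C$ which satisfy \emph{descent}: for each
small diagram $Y$ with colimit $D$, pullback induces an equivalence
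$$\C_{/D}\longrightarrow \lim_i \C_{/Y_i}.$$
This functor has a left adjoint, given by taking colimits, and so descent falls
into two halves. Invertibility of the counit says that colimits are \emph{stable}
under pullback, or universal. Invertibility of the unit says that they are
\emph{effective}: a family glued together from compatible pieces restricts again
to those pieces.

For pushouts of spaces, both halves are due to Mather \cite{Mather}. They concern
a cube
$$\xymatrix@R1pc@C1pc{
C' \ar[rr] \ar[dr] \ar[dd] && B' \ar[dr] \ar'[d][dd] \\
& A' \ar[rr] \ar[dd] && D' \ar[dd] \\
C \ar'[r][rr] \ar[dr] && B \ar[dr] \\
& A \ar[rr] && D}$$
whose bottom face is a pushout, and whose two vertical faces through $C$ are
pullbacks. The \emph{first cube theorem} is effectivity: if the top face is a
pushout, then the vertical faces through $D$ are pullbacks. The \emph{second cube
theorem} is the converse, and is stability.

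Is either half a consequence of the other? In one direction the answer is well
known to be no. Colimits of sets are stable, but the pushout of
$1\leftarrow 2\to 1$ is not effective; and motivic spaces provide a further
example in which colimits are stable but descent fails (see
\cite[Section~2]{DH}). The other direction appears to have remained undecided.
The accounts of descent known to us, from \cite{Rezk,HTT} through
\cite{AnelJoyal,ABFJ,Anel} to the recent \cite{Constantin}, impose both halves,
and work which uses pushouts alone assumes either the second cube theorem
\cite{DH} or the two together \cite{Warn}. It is this other direction that we
settle.

Our starting point is the paper \cite{GL} of Garner and Lack on the adhesive
categories of \cite{LS}. There the two halves are required only of pushouts along
monomorphisms in an ordinary category, and it is shown that effectivity follows
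once these pushouts are stable and are pullbacks. The key idea is a way of
inverting a comparison map out of a pushout. One first shows that the map is a
monomorphism, by restricting its kernel pair to the two legs of the pushout. One
then finds a pushout of this monomorphism which is invertible, and concludes by
using the fact that pushouts along monomorphisms are pullbacks
\cite[Proposition~2.4 and Lemma~2.5]{GL}. We shall use the same two steps to pass
in the opposite direction, from effectivity to stability. The difficulty is that
in \cite{GL} it is stability which allows properties to be tested on the legs of
a pushout, whereas we cannot assume it. The substitute is
Lemma~\ref{lem:basic} below.

Before stating the results we fix the terminology. A natural transformation is
\emph{cartesian} if its naturality squares are pullbacks, and an initial object
$0$ is \emph{strict} if every map into $0$ is invertible.

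\begin{definition}
In an $\infty$-category with pullbacks and with colimits of shape $I$, these
colimits are said to be:
\begin{enumerate}[(i)]
\item \emph{effective} if, for each cartesian transformation $X\to Y$ of
$I$-diagrams and each vertex $i$, the map
$X_i\to Y_i\times_{\colim Y}\colim X$ is invertible;
\item \emph{stable} if, for each $I$-diagram $Y$ and each $V\to\colim Y$, the map
$\colim_i(V\times_{\colim Y}Y_i)\to V$ is invertible;
\item \emph{van Kampen} if they are both effective and stable; equivalently, if
the functor $D\mapsto\C_{/D}$ takes them to limits.
\end{enumerate}
\end{definition}

Our first result says exactly when the first cube theorem implies the second. It
combines Theorems~\ref{thm:distributive} and~\ref{thm:strict}.

\subsection*{Theorem~A}
Let $\C$ be an $\infty$-category with pullbacks and pushouts, in which pushouts
are effective. Then pushouts are stable if and only if the lattice of subobjects
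of each object is distributive. This is always the case if $\C$ has a strict
initial object.

\medskip

No infinite colimits, exponentials or universes are involved. As in
\cite[Theorem~B]{GL}, the gap between two exactness conditions is measured by the
behaviour of unions of subobjects. The gap is real: connective spectra satisfy
the first cube theorem but not the second (Example~\ref{ex:spectra}).

If colimits of every shape are assumed to be effective, then no side condition is
needed, and there is a much shorter argument. It gives the following
simplification of the Rezk--Lurie axioms, which is Corollary~\ref{cor:topos}.

\subsection*{Theorem~B}
A presentable $\infty$-category is an $\infty$-topos if and only if its small
colimits are effective.

\medskip

Stability can be checked separately on pushouts and on coproducts
\cite[Tag~05VV]{Kerodon}, and so can the van Kampen condition. One might expect
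the same of effectivity. Now effectivity of coproducts amounts, once pushouts are
effective, to strictness of the initial object, so this would reduce the whole of
descent to strictness and the first cube theorem. Whether it does so turns out to
depend on the rank of presentability. The two parts of the next result are
Corollary~\ref{cor:aleph1} and Theorem~\ref{thm:aleph2}.

\subsection*{Theorem~C}
An $\aleph_1$-compactly generated $\infty$-category is an $\infty$-topos if and
only if its initial object is strict and its pushouts are effective. On the other
hand, there is an $\aleph_2$-compactly generated $\infty$-category which has a
strict initial object, effective pushouts and effective small coproducts, but is
not an $\infty$-topos.

\medskip

Finally, Corollary~\ref{cor:embedding} is a counterpart of the embedding theorems
of \cite{GL}.

\subsection*{Theorem~D}
A small $\infty$-category with finite limits and countable colimits admits a fully
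faithful functor to an $\infty$-topos, preserving these limits and colimits, if
and only if its initial object is strict and its pushouts are effective.

\medskip

Thus two finitary axioms account for everything that is true in all
$\infty$-toposes about the interaction of finite limits with countable colimits.
That such an embedding exists when all countable colimits are assumed to be van
Kampen may well be known to experts; the point of the theorem is that so little
need be assumed.

Two further ingredients are borrowed. Countable coproducts are controlled by
means of the coequalizer of the identity and the shift. This idea goes back to
Freyd's description of the natural numbers \cite{Freyd}; it is behind the fact
that exact endofunctors of sets preserve countable coproducts \cite{Blass}, and
is related to the construction of the natural numbers from the circle \cite{SW}.
The proof of Theorem~D uses the zigzag construction of W\"arn \cite{Warn}.

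Section~\ref{sect:effective} develops the consequences of effectivity for
pushouts, and Section~\ref{sect:cube} deduces Theorem~A. Infinite colimits are
treated in Section~\ref{sect:infinite}, which contains Theorem~B and the first
part of Theorem~C. The embedding theorem, and the counterexample which is built
from it, occupy Section~\ref{sect:embeddings}.

\section{Effective pushouts}\label{sect:effective}

In this section and the next, unless otherwise stated, $\C$ is an
$\infty$-category with pullbacks and pushouts, in which pushouts are effective.
We regard a square in $\C$ as a map in the $\infty$-category of arrows of $\C$,
and call this map cartesian if the square is a pullback. Effectivity then reads as
follows: in a pushout square of arrows, if the two maps out of the initial corner
are cartesian, then so are the other two.

Given maps $p\colon V\to Z$ and $A\to Z$, we write $p_A\colon V_A\to A$ for the
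pullback of $p$, and say that $p$ is \emph{invertible over $A$} if $p_A$ is
invertible. In that case $p$ is also invertible over any object whose map to $Z$
factors through $A$. A map is a monomorphism just when it is invertible over its
own domain.

We begin with the analogue of a standard property of adhesive categories
\cite{LS}.

\begin{proposition}\label{prop:mono}
Let $m$ be a monomorphism, and let
$$\xymatrix{C \ar[r]^{f} \ar[d]_{m} & B \ar[d]^{n} \\ A \ar[r]_{g} & D}$$
be a pushout. Then the square is a pullback, and $n$ is a monomorphism.
\end{proposition}

\begin{proof}
Since $m$ is a monomorphism, both squares in
$$\xymatrix{
C \ar[d]_{m} & C \ar@{=}[l] \ar@{=}[d] \ar[r]^{f} & B \ar@{=}[d] \\
A & C \ar[l]^{m} \ar[r]_{f} & B}$$
are pullbacks. The induced map between the pushouts of the rows is
$n\colon B\to D$. By effectivity, its pullback along $g$ is $m$, and its pullback
along $n$ is the identity.
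\end{proof}

Now fix a map $p\colon V\to Z$. By a \emph{span over $Z$} we mean a span
$S=(A\leftarrow C\to B)$ in $\C_{/Z}$; we call $C$ its apex, and $A$ and $B$ its
feet. Let
$$p_S\colon V_A+_{V_C}V_B\longrightarrow A+_CB$$
be the pushout of the span of arrows $p_A\leftarrow p_C\to p_B$. This is
functorial in $S$, and comes with a natural map $p_S\to p$. We say that $p$
\emph{distributes over} $S$ if $p_S\to p$ is cartesian; that is, if the
\emph{comparison map}
$$V_A+_{V_C}V_B\longrightarrow V\times_Z(A+_CB)$$
is invertible. Thus pushouts are stable just when every map distributes over
every span over its codomain. What effectivity gives us directly is that
$p_A\to p_S$ and $p_B\to p_S$ are always cartesian.

\begin{lemma}\label{lem:pasting}
Let $S'\to S$ be a map of spans over $Z$ which is invertible at the apex and at
one of the feet. Then $p_{S'}\to p_S$ is cartesian.
\end{lemma}

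\begin{proof}
Write $S'=(A'\leftarrow C\to B)$ and $S=(A\leftarrow C\to B)$. By the pasting law,
$$\xymatrix{p_{A'} \ar[r] \ar[d] & p_{S'} \ar[d] \\ p_A \ar[r] & p_S}$$
is a pushout of arrows. Its left side is cartesian because $p_{A'}$ and $p_A$ are
pullbacks of $p$, and its top side is cartesian by effectivity. By effectivity
again, its right side is cartesian.
\end{proof}

The next lemma is the main tool of the paper. It says that, in deciding whether
$p$ distributes over a span, one of the feet may be forgotten.

\begin{lemma}\label{lem:basic}
Let $S=(A\leftarrow C\xrightarrow{f}B)$ be a span over $Z$. If $p$ distributes
over the span $B\xleftarrow{f}C\xrightarrow{f}B$, then it distributes over $S$.
\end{lemma}

\begin{proof}
The maps $C\to B\to Z$ determine the square of spans on the left below. Name
these spans $S_1,S_2,S_3,S_4$ in reading order, so that there is an induced square
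of arrows as on the right.
$$\xymatrix{
(B\leftarrow C\to B) \ar[r] \ar[d] & (Z\leftarrow C\to B) \ar[d] \\
(B\leftarrow B\to B) \ar[r] & (Z\leftarrow B\to B)}
\qquad\qquad
\xymatrix{p_{S_1} \ar[r] \ar[d] & p_{S_2} \ar[d] \\ p_{S_3} \ar[r] & p_{S_4}}$$
Evaluating the left square at the apex, or at either foot, gives a square with two
opposite sides identities. Such a square is sent to a pushout by every functor,
and pushouts commute with pushouts; so the right square is a pushout.

The canonical map $p_{S_4}\to p$ is invertible, and $p_{S_3}\to p$ is the
cartesian map $p_B\to p$. The hypothesis says that $p_{S_1}\to p$ is cartesian,
and it follows by cancellation that $p_{S_1}\to p_{S_3}$ is cartesian. The map
$p_{S_1}\to p_{S_2}$ is cartesian by Lemma~\ref{lem:pasting}. By effectivity,
then, $p_{S_2}\to p_{S_4}\simeq p$ is cartesian.

Finally, $A\to Z$ induces a map $S\to S_2$, and $p_S\to p_{S_2}$ is cartesian by
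Lemma~\ref{lem:pasting}. Hence so is the composite $p_S\to p_{S_2}\to p$.
\end{proof}

There are two situations in which the hypothesis of the lemma holds for trivial
reasons.

\begin{corollary}\label{cor:trivial}
The map $p\colon V\to Z$ distributes over a span if, for one of its feet $B$,
either
\begin{enumerate}[(i)]
\item $p$ is invertible over $B$; or
\item $V_B$ is a strict initial object.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $C$ be the apex. Both $C$ and $B+_CB$ admit maps to $B$ over $Z$. In case (i),
$p$ is therefore invertible over both, and the comparison map for
$B\leftarrow C\to B$ is the identity of $B+_CB$. In case (ii), the pullbacks of
$V$ to $C$ and to $B+_CB$ map to $V_B$ and so are initial, and the comparison map
is a map between initial objects. In either case Lemma~\ref{lem:basic} applies.
\end{proof}

This much stability is enough to test certain properties on the legs of a
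pushout, in the manner of \cite[Lemma~2.2]{GL}.

\begin{corollary}\label{cor:test}
Let $D=A+_CB$ be a pushout.
\begin{enumerate}[(i)]
\item A map $p\colon V\to D$ which is invertible over $A$ and over $B$ is
invertible.
\item A map $u\colon D\to T$ which is invertible over $A$ and over $B$ is a
monomorphism.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), Corollary~\ref{cor:trivial}(i) identifies $p$ with the pushout of the
invertible arrows $p_A$, $p_C$ and $p_B$. For (ii), in which $A$ and $B$ lie over
$T$ by way of $u$, the projection $D\times_TD\to D$ is invertible over $A$ and
over $B$, and so is invertible by (i).
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $D=A+_CB$ be a pushout and $V\to D$ any map. Then the comparison map
$u\colon V_A+_{V_C}V_B\to V$ is a monomorphism, and is invertible over $V_A$ and
over $V_B$.
\end{proposition}

\begin{proof}
Write $U$ for the domain of $u$. Then $U\times_VV_A\simeq U\times_DA$, and the map
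from $V_A$ to this object is invertible by effectivity. So $u$ is invertible over
$V_A$, and likewise over $V_B$. Now apply Corollary~\ref{cor:test}(ii).
\end{proof}

The same test shows that unions of subobjects are formed as in an adhesive
category (compare \cite[Proposition~2.4]{GL}), and gives two weak forms of the
distributive law.

\begin{proposition}\label{prop:unions}
Any two subobjects $A$ and $B$ of an object $Z$ have a union, given by the pushout
$A+_{A\cap B}B$. For a third subobject $V$, the equation
\begin{equation}\label{eq:dist}
V\cap(A\cup B)=(V\cap A)\cup(V\cap B)
\end{equation}
holds if $B\le V$, and also if $V\cap B$ is a strict initial object. It holds
for all $V$ if pushouts are stable.
\end{proposition}

\begin{proof}
Let $S$ be the span $A\leftarrow A\cap B\to B$ over $Z$, and $D$ its pushout. The
monomorphism $A\to Z$ is invertible over $A$, and so distributes over $S$. Thus
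$$A\times_ZD\simeq A+_{A\cap B}(A\cap B)\simeq A,$$
so that $D\to Z$ is invertible over $A$; and by symmetry over $B$. It is a
monomorphism by Corollary~\ref{cor:test}(ii), and then it is the least subobject
containing $A$ and $B$ by the universal property of the pushout.

Given this description of unions, \eqref{eq:dist} says precisely that $V\to Z$
distributes over $S$. The remaining claims follow from
Corollary~\ref{cor:trivial} and from the definition of stability.
\end{proof}

In particular, the subobjects of each object form a modular lattice.

\section{The second cube theorem}\label{sect:cube}

By Proposition~\ref{prop:comparison}, stability of pushouts comes down to the
invertibility of certain monomorphisms. We deal with these by the second of the
two steps taken from \cite{GL}, that of finding an invertible pushout.

\begin{theorem}\label{thm:distributive}
For an $\infty$-category $\C$ with pullbacks and effective pushouts, the
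following are equivalent:
\begin{enumerate}[(i)]
\item pushouts are stable;
\item the lattice of subobjects of each object is distributive;
\item for each monomorphism $U\to V$, the codiagonal $V+_UV\to V$ is invertible
over $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (i) implies (ii) is part of Proposition~\ref{prop:unions}.

Assume (ii), and let $U\to V$ be a monomorphism. By Proposition~\ref{prop:mono},
the two coprojections $V\to V+_UV$ define subobjects $V_1$ and $V_2$ with
intersection $U$; their union is the whole of $V+_UV$. Let $K$ be the inverse
image of $U$ under the codiagonal. The coprojections are sections of the
codiagonal, so that $K\cap V_1=U=K\cap V_2$. By distributivity $K=U$, and this
gives (iii).

Now assume (iii). Let $D=A+_CB$ be a pushout and $p\colon V\to D$ a map, and let
$u\colon U\to V$ be the comparison map. By Proposition~\ref{prop:comparison}, $u$
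is a monomorphism, and the induced map $U_A\to V_A$ between the pullbacks along
$A\to D$ is invertible. Form the pushout
$$\xymatrix{
U \ar[r]^{pu} \ar[d]_{u} & D \ar[d]_{j} \ar@/^/[ddr]^{1} \\
V \ar[r] \ar@/_/[drr]_{p} & W \ar[dr]^(0.35){r} \\
&& D}$$
and the induced retraction $r$ of $j$. By Proposition~\ref{prop:mono}, $u$ is a
pullback of $j$. It therefore suffices to prove that $r$ is invertible; and for
this it suffices, by Corollary~\ref{cor:test}(i) and symmetry, to prove that $r$
is invertible over $A$.

We claim that $A\to D$ distributes over the span $V\leftarrow U\to V$ over $D$.
Consider the maps
$$V_A+_{U_A}V_A\longrightarrow (V+_UV)\times_DA\longrightarrow V_A,$$
of which the first is the comparison map and the second is induced by the
codiagonal. Their composite is invertible, because $U_A\to V_A$ is. The second is
the pullback of the codiagonal along $V_A\to V$. Since $V_A\to V$ factors through
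$u$, this pullback is invertible by (iii). So the first map is invertible, as
claimed.

By Lemma~\ref{lem:basic}, it follows that $A\to D$ distributes over the span
$D\leftarrow U\to V$. That is,
$$W\times_DA\simeq A+_{U_A}V_A\simeq A,$$
and so $r$ is invertible over $A$.
\end{proof}

It remains to see why a strict initial object should force distributivity. We
shall verify condition (iii), treating first the codiagonal of a coproduct.

\begin{lemma}\label{lem:double}
Suppose that $\C$ has a strict initial object $0$. Then for each monomorphism
$U\to V$, the square
$$\xymatrix{U+U \ar[r] \ar[d] & U \ar[d] \\ V+V \ar[r] & V}$$
formed by the codiagonals is a pullback.
\end{lemma}

\begin{proof}
By strictness, $0\to V$ is a monomorphism. So by Proposition~\ref{prop:mono}, the
coprojections define subobjects $V_1$ and $V_2$ of $V+V$ with $V_1\cap V_2=0$, and
their union is $V+V$. Let $K$ be the inverse image of $U$ under the codiagonal.
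Then $U_i=K\cap V_i$ is the copy of $U$ inside $V_i$. We have $U_1\cap U_2=0$, so
$U_1\cup U_2$ is $U+U$ by Proposition~\ref{prop:unions}, and what we must prove is
that $K=U_1\cup U_2$.

This takes three applications of \eqref{eq:dist}. Since $V_2\cap V_1=0$, we have
$$V_2\cap(K\cup V_1)=(V_2\cap K)\cup 0=U_2.$$
Since $V_1\le K\cup V_1$, it follows that
$$K\cup V_1=(K\cup V_1)\cap(V_2\cup V_1)=U_2\cup V_1.$$
In particular $K\le V_1\cup U_2$; and since $U_2\le K$, we conclude that
$$K=K\cap(V_1\cup U_2)=U_1\cup U_2. \qedhere$$
\end{proof}

\begin{theorem}\label{thm:strict}
In an $\infty$-category with pullbacks, effective pushouts and a strict initial
object, pushouts are stable.
\end{theorem}

\begin{proof}
We check condition (iii) of Theorem~\ref{thm:distributive} for a monomorphism
$u\colon U\to V$. As an object over $V$, the cokernel pair $V+_UV$ is the pushout
of the span
$$V+V\longleftarrow U+U\longrightarrow U.$$
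Since $u$ is invertible over the foot $U$, it distributes over this span by
Corollary~\ref{cor:trivial}(i). Pulling back along $u$ leaves $U$ and $U+U$
unchanged, and makes the left leg invertible by Lemma~\ref{lem:double}. Hence
$(V+_UV)\times_VU\simeq U$.
\end{proof}

This completes the proof of Theorem~A. A strict initial object is not necessary
for the conclusion: in a stable $\infty$-category, for instance, both cube
theorems hold and all subobject lattices are trivial. But some hypothesis is
needed, even in the compactly generated case.

\begin{example}\label{ex:spectra}
Let $\C$ consist of the connective spectra. Its colimits are formed as in spectra,
and its pullbacks are the connective covers of those in spectra. Thus a square is
a pullback in $\C$ just when its total fibre, formed in spectra, has $\pi_n=0$ for
all $n\ge-1$. If the top and bottom faces of a cube are pushouts, then the total
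fibre of the cube vanishes, so that opposite vertical faces have equivalent total
fibres. It follows that pushouts in $\C$ are effective.

They are not stable. Pulling back the coproduct $\ZZ\oplus\ZZ$ of
Eilenberg--Mac~Lane spectra along the diagonal $\ZZ\to\ZZ\oplus\ZZ$ gives the span
$0\leftarrow0\to0$, whose pushout is not $\ZZ$. Correspondingly, the lattice of
subgroups of $\ZZ\oplus\ZZ$ is modular but not distributive.
\end{example}

\section{Infinite colimits}\label{sect:infinite}

We now drop the standing assumptions on $\C$, and consider colimits of other
shapes. For a simplicial set $I$, let $I'=I^\triangleright\sqcup_II^\triangleright$
be the result of adjoining two cone points. A diagram of shape $I'$ is a diagram
of shape $I$ equipped with two cocones, and its colimit is the pushout of the two
vertices under the colimit over $I$ \cite[Proposition~4.4.2.2]{HTT}. In particular,
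if the first cocone is colimiting, then the colimit is the vertex of the second,
and the coprojection from the first vertex is the induced map between the two.

\begin{theorem}\label{thm:shapes}
Let $\C$ be an $\infty$-category with pullbacks, in which colimits of shapes $I$
and $I'$ exist and are effective. Then colimits of shape $I$ are stable.
\end{theorem}

\begin{proof}
Let $Y$ be an $I$-diagram with colimit $D$, and let $p\colon V\to D$ be a map. The
pullbacks $p_i\colon V\times_DY_i\to Y_i$ form an $I$-diagram of arrows and
cartesian maps. Its colimit is an arrow $q\colon U\to D$, and we are to show that
the induced map $u\colon U\to V$ is invertible.

This diagram of arrows has two cocones, the colimiting one with vertex $q$, and
the one with vertex $p$. The first consists of cartesian maps because colimits of
shape $I$ are effective, and the second does so by construction. Together they
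make up a cartesian transformation between diagrams of shape $I'$. Its colimit is
$p$, and the coprojection $q\to p$ is the square
$$\xymatrix{U \ar[r]^{u} \ar[d]_{q} & V \ar[d]^{p} \\ D \ar@{=}[r] & D.}$$
Since colimits of shape $I'$ are effective, this square is a pullback, and so $u$
is invertible.
\end{proof}

Combining this with the Rezk--Lurie theorem gives:

\begin{corollary}\label{cor:topos}
A presentable $\infty$-category is an $\infty$-topos if and only if its small
colimits are effective.
\end{corollary}

There is a similar consequence for Joyal's \emph{loci}, the presentable
$\infty$-categories whose families indexed by spaces form an $\infty$-topos.
Hoyois \cite[Corollary~5]{Hoyois} proved that a presentable $\infty$-category is a
locus just when its weakly contractible colimits are van Kampen. As $I'$ is weakly
contractible whenever $I$ is, it is enough that they be effective.

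We return now to the hypotheses of Theorem~\ref{thm:strict}, and ask how much they
imply about infinite colimits. For a regular cardinal $\kappa$, a functor out of
an $\infty$-category with $\kappa$-small colimits preserves these as soon as it
preserves pushouts and $\kappa$-small coproducts \cite[Proposition~4.4.2.7]{HTT}.
Applying this to $D\mapsto\C_{/D}$, we see that $\kappa$-small colimits are van
Kampen as soon as pushouts and $\kappa$-small coproducts are.

\begin{lemma}\label{lem:finite}
Let $\C$ have pullbacks, effective pushouts and a strict initial object. Then
finite colimits in $\C$ are van Kampen. If $\C$ has $\kappa$-small coproducts,
these are effective.
\end{lemma}

\begin{proof}
Pushouts are van Kampen by Theorem~\ref{thm:strict}, and strictness says that the
empty colimit is van Kampen. Hence so are finite coproducts, and then all finite
colimits. For the last statement, write $\sum_iX_i=X_j+\sum_{i\ne j}X_i$, and use
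the effectivity of binary coproducts.
\end{proof}

In particular, binary sums give equivalences
$\C_{/X}\times\C_{/Y}\simeq\C_{/X+Y}$. So every object over $X+Y$ is the sum of its
pullbacks to $X$ and to $Y$, and a sum of two maps can be invertible only if both
of them are.

\begin{proposition}\label{prop:countable}
Let $\C$ have finite limits and countable colimits. If pushouts are effective and
the initial object is strict, then countable colimits are van Kampen.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:finite} and the remarks before it, we need only show that
coproducts indexed by $\ZZ$ are stable. Write $\ZZ\cdot X$ for the coproduct of
$\ZZ$ copies of $X$, and put $T=\ZZ\cdot1$, with coprojections $n\colon1\to T$.

We first show that the canonical map $\ZZ\cdot X\to X\times T$ is invertible. Let
$s$ denote the shift $n\mapsto n+1$, and consider the diagram
$$\xymatrix{
\ZZ\cdot X \ar@<0.7ex>[r]^{1} \ar@<-0.7ex>[r]_{s} \ar[d] &
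\ZZ\cdot X \ar[r] \ar[d] & X \ar[d] \\
T \ar@<0.7ex>[r]^{1} \ar@<-0.7ex>[r]_{s} & T \ar[r] & 1.}$$
The coequalizer of the upper pair is the colimit of the constant diagram at $X$
over the graph $\cdots\to-1\to0\to1\to\cdots$. This graph is contractible, so the
upper row is a coequalizer, and in the same way so is the lower. The two squares
on the left are pullbacks, since their horizontal maps are invertible. By
Lemma~\ref{lem:finite} coequalizers are effective, and so the square on the right
is a pullback, as required.

Taking $X=T$, we find that $T\times T$ is the coproduct of its points $(m,n)$, and
that the diagonal is the inclusion of the summands with $m=n$. Thus
$T\times T\simeq T+T'$ for some $T'$, with the diagonal as first coprojection.

Next let $f\colon V\to T$ be any map, and let $V_n$ be its fibre over $n$. We show
that $\sum_nV_n\to V$ is invertible. Pulling back the decomposition of $T\times T$
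along $f\times1$ gives a decomposition $V\times T\simeq V+V'$ whose first
coprojection is $(1,f)$. Pull this back in turn along $(1,n)\colon V\to V\times T$.
The pullback of $(1,f)$ and $(1,n)$ is $V_n$, with both projections given by the
canonical map $V_n\to V$. So we obtain $V\simeq V_n+V'_n$ for some $V'_n$, in such
a way that $(1,n)$ is the sum of $V_n\to V$ and a map $V'_n\to V'$. On summing
over $n$, the invertible map $\ZZ\cdot V\to V\times T$ is identified with the sum
of two maps
$$\sum_nV_n\longrightarrow V\qquad\text{and}\qquad\sum_nV'_n\longrightarrow V'.$$
The first of these is therefore invertible.

Finally, let $Y=\sum_nY_n$, and let $V\to Y$ be any map. The maps $Y_n\to1$ induce
a map $Y\to T$, whose fibre over $n$ is $Y_n$ since coproducts are effective. So
$V\times_YY_n$ is the fibre over $n$ of the composite $V\to T$, and we have just
seen that $V$ is the coproduct of these fibres.
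\end{proof}

\begin{theorem}\label{thm:filtered}
A presentable $\infty$-category is an $\infty$-topos if and only if its initial
object is strict, its pushouts are effective, and its $\aleph_1$-filtered colimits
are stable.
\end{theorem}

\begin{proof}
The conditions are clearly necessary. If they hold, then by Lemma~\ref{lem:finite}
it remains to prove that every small coproduct $Y=\sum_{i\in I}Y_i$ is stable. Now
$Y$ is the $\aleph_1$-filtered colimit of the coproducts $Y_J=\sum_{i\in J}Y_i$,
as $J$ ranges over the countable subsets of $I$. So for any $V\to Y$ we have
$$V\simeq\colim_J\,(V\times_YY_J)\simeq\colim_J\sum_{i\in J}V\times_YY_i
\simeq\sum_{i\in I}V\times_YY_i,$$
where the middle step uses Proposition~\ref{prop:countable}.
\end{proof}

In an $\aleph_1$-compactly generated $\infty$-category, the functors represented
by the $\aleph_1$-compact objects are jointly conservative, and preserve both
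pullbacks and $\aleph_1$-filtered colimits. Such colimits therefore commute with
pullbacks, as they do in spaces, and in particular are stable. We deduce:

\begin{corollary}\label{cor:aleph1}
An $\aleph_1$-compactly generated $\infty$-category is an $\infty$-topos if and
only if its initial object is strict and its pushouts are effective.
\end{corollary}

\section{Embeddings}\label{sect:embeddings}

Let $\kappa$ be a regular cardinal, and $\C$ a small $\infty$-category with
$\kappa$-small colimits. We need some standard facts about the completion
$\Ind_\kappa(\C)$ of $\C$ under $\kappa$-filtered colimits, for which see
\cite[Sections~5.3.5 and~5.5.1]{HTT}. It consists of the presheaves on $\C$ which
take $\kappa$-small colimits to limits, and is closed in the presheaves under
limits and $\kappa$-filtered colimits. It is $\kappa$-compactly generated. The
Yoneda functor $y\colon\C\to\Ind_\kappa(\C)$ is fully faithful, takes
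$\kappa$-compact values, and preserves $\kappa$-small colimits and any limits
which exist. Finally, every diagram in $\Ind_\kappa(\C)$ indexed by a finite poset
is a $\kappa$-filtered colimit of diagrams coming from $\C$
\cite[Proposition~5.3.5.15]{HTT}.

We shall apply this last fact to a cartesian transformation of spans. The
transformations which approximate it need not be cartesian, and we repair this
using the zigzag construction of \cite[Section~3]{Warn}, which we now recall.
Suppose given a transformation $\alpha$ from a span $A'\leftarrow C'\to B'$ to a
span $A\leftarrow C\to B$, in an $\infty$-category with pullbacks and countable
colimits. Let $\lambda\alpha$ be the induced transformation, with the same
codomain, from the span
$$A'\longleftarrow A'\times_AC\longrightarrow(A'\times_AC)+_{C'}B'.$$
The left square of $\lambda\alpha$ is a pullback, and there is a natural map
$\alpha\to\lambda\alpha$ which is invertible if the left square of $\alpha$ was a
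pullback already. Define $\rho\alpha$ symmetrically, and let $\zeta\alpha$ be the
colimit of the sequence
$$\alpha\longrightarrow\lambda\alpha\longrightarrow\rho\lambda\alpha
\longrightarrow\lambda\rho\lambda\alpha\longrightarrow\cdots.$$
This is functorial in $\alpha$, and involves only pullbacks and countable
colimits. If $\alpha$ is cartesian, then $\alpha\simeq\zeta\alpha$. If sequential
colimits are stable, then $\zeta\alpha$ is cartesian for every $\alpha$, since
each of its two squares is a pullback at cofinally many stages of the sequence.

\begin{theorem}\label{thm:ind}
Let $\C$ be a small $\infty$-category with finite limits and countable colimits,
in which pushouts are effective and the initial object is strict. Then
$\Ind_{\aleph_1}(\C)$ is an $\infty$-topos.
\end{theorem}

\begin{proof}
Put $\E=\Ind_{\aleph_1}(\C)$. By Corollary~\ref{cor:aleph1}, it is enough to show
that $\E$ inherits the two conditions imposed on $\C$.

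If $X=\colim_kyX_k$ admits a map to the initial object $y0$, then each $X_k$
admits a map to $0$ and so is initial. Thus $X$ is initial, and $y0$ is strict.

Let $\alpha$ be a cartesian transformation of spans in $\E$, and write it as an
$\aleph_1$-filtered colimit of transformations $y\alpha_k$, with each $\alpha_k$
in $\C$. Pullbacks and countable colimits are preserved by $y$, and commute with
$\aleph_1$-filtered colimits in $\E$. Hence
$$\alpha\simeq\zeta\alpha\simeq\colim_k\,y(\zeta\alpha_k).$$
Sequential colimits in $\C$ are stable by Proposition~\ref{prop:countable}, so
each $\zeta\alpha_k$ is cartesian. By effectivity in $\C$, forming pushouts turns
it into a cube whose four vertical faces are pullbacks. Applying $y$ and passing
to the colimit over $k$, we obtain the cube which results from forming pushouts in
$\alpha$, and its vertical faces are again pullbacks.
\end{proof}

In the other direction, a fully faithful functor which preserves pullbacks and
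finite colimits reflects both the effectivity of pushouts and the strictness of
the initial object. So we have:

\begin{corollary}\label{cor:embedding}
A small $\infty$-category with finite limits and countable colimits admits a fully
faithful functor to an $\infty$-topos, preserving these limits and colimits, if
and only if its initial object is strict and its pushouts are effective.
\end{corollary}

The embedding just constructed need not preserve uncountable coproducts, even when
they exist. We end by exploiting this defect to show that the cardinal in
Corollary~\ref{cor:aleph1} cannot be raised.

\begin{theorem}\label{thm:aleph2}
There is an $\aleph_2$-compactly generated $\infty$-category in which countable
colimits are van Kampen and all small coproducts are effective, but in which
coproducts of $\aleph_1$ objects are not stable.
\end{theorem}

\begin{proof}
Let $\Spc$ be the $\infty$-category of spaces, and $\K$ its essentially small full
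subcategory of $\aleph_2$-compact objects. These are the spaces whose set of
components and whose homotopy groups have cardinality at most $\aleph_1$
\cite[Section~5.4.1]{HTT}, and they are closed under finite limits and countable
colimits. So $\E=\Ind_{\aleph_1}(\K)$ is an $\infty$-topos by
Theorem~\ref{thm:ind}.

Define $F\colon\Spc\to\E$ by letting $FX$ be the restriction of $\Map(-,X)$ to
$\K$. Then $F$ agrees with $y$ on $\K$, and preserves $\aleph_2$-filtered
colimits. Since $\Spc\simeq\Ind_{\aleph_2}(\K)$, every span of spaces is an
$\aleph_2$-filtered colimit of spans in $\K$. As $y$ preserves finite colimits, it
follows that $F$ preserves pushouts and the initial object.

Let $\G$ be the comma $\infty$-category whose objects consist of a space $X$, an
object $E$ of $\E$, and a map $FX\to E$; we denote such an object by $(X,E)$.
Limits in $\G$ are formed componentwise. The colimit of a small diagram
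$(X_i,E_i)$ is $(X,E)$, where $X=\colim X_i$ and $E$ is the pushout of
$$FX\longleftarrow\colim FX_i\longrightarrow\colim E_i.$$
In particular, finite colimits and $\aleph_2$-filtered colimits are formed
componentwise. The conservative projection $\G\to\Spc\times\E$ thus preserves
pullbacks and finite colimits, and so $\G$ has effective pushouts and a strict
initial object. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:countable},
its small coproducts are effective and its countable colimits are van Kampen.

The projections from $\G$ to $\Spc$ and to $\E$ have left adjoints
$X\mapsto(X,FX)$ and $E\mapsto(\varnothing,E)$. So the objects $(1,y1)$ and
$(\varnothing,yK)$, for $K\in\K$, represent the functors sending $(X,E)$ to $X$
and to $E(K)$. These functors preserve $\aleph_2$-filtered colimits and are
jointly conservative. Since $\G$ is locally small and cocomplete, it is therefore
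$\aleph_2$-compactly generated.

Now let $I$ be a set of cardinality $\aleph_1$, regarded as an object of $\K$. The
coproduct of $I$ copies of $(1,y1)$ is $(I,yI)$. Consider the map
$(\varnothing,yI)\to(I,yI)$ whose second component is the identity. Its pullback
along each coprojection has domain $(\varnothing,y1)$, and the coproduct of these
objects is $(\varnothing,\sum_Iy1)$. If the coproduct $(I,yI)$ were stable, then
$\sum_Iy1\to yI$ would be invertible in $\E$. But $\sum_Iy1$ is the
$\aleph_1$-filtered colimit of the objects $yJ$, for $J$ a countable subset of
$I$, and $yI$ is $\aleph_1$-compact. The identity of $I$ would thus factor through
a countable subset, which is impossible.
\end{proof}

In particular $\G$ is not an $\infty$-topos, and this completes the proof of
Theorem~C. By Theorem~B, some colimit in $\G$ must fail to be effective, although
all of its pushouts and coproducts are so.

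\begin{thebibliography}{99}

\bibitem{Anel}
M.~Anel, The category of $\pi$-finite spaces, arXiv:2107.02082.

\bibitem{ABFJ}
M.~Anel, G.~Biedermann, E.~Finster and A.~Joyal, Left-exact localizations of
$\infty$-topoi I: Higher sheaves, \emph{Adv. Math.} 400 (2022), 108268.

\bibitem{AnelJoyal}
M.~Anel and A.~Joyal, Topo-logie, in \emph{New Spaces in Mathematics}, Cambridge
University Press, 2021.

\bibitem{Blass}
A.~Blass, Exact functors and measurable cardinals, \emph{Pacific J. Math.} 63
(1976), 335--346.

\bibitem{Constantin}
V.~Constantin, Higher covering spaces in an $\infty$-topos, arXiv:2607.14773.

\bibitem{DH}
S.~Devalapurkar and P.~Haine, On the James and Hilton--Milnor splittings, and the
metastable EHP sequence, \emph{Doc. Math.} 26 (2021); arXiv:1912.04130.

\bibitem{Freyd}
P.~Freyd, Aspects of topoi, \emph{Bull. Austral. Math. Soc.} 7 (1972), 1--76.

\bibitem{GL}
R.~Garner and S.~Lack, On the axioms for adhesive and quasiadhesive categories,
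\emph{Theory Appl. Categ.} 27 (2012), 27--46; arXiv:1108.2934.

\bibitem{Hoyois}
M.~Hoyois, Topoi of parametrized objects, \emph{Theory Appl. Categ.} 34 (2019);
arXiv:1611.02267.

\bibitem{LS}
S.~Lack and P.~Soboci\'nski, Adhesive and quasiadhesive categories,
\emph{Theor. Inform. Appl.} 39 (2005), 511--545.

\bibitem{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies 170, Princeton
University Press, 2009.

\bibitem{Kerodon}
J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem{Mather}
M.~Mather, Pull-backs in homotopy theory, \emph{Canad. J. Math.} 28 (1976),
225--263.

\bibitem{Rezk}
C.~Rezk, Toposes and homotopy toposes, lecture notes, 2010.

\bibitem{SW}
C.~Sattler and D.~W\"arn, Natural numbers from integers, in \emph{Proceedings of
LICS 2024}; arXiv:2405.18388.

\bibitem{Warn}
D.~W\"arn, Path spaces of pushouts, arXiv:2402.12339.

\end{thebibliography}

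\end{document}
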